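\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\GF}{\mathsf{GF}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{A Short Proof of Convergence to Perfect Projection for Regular LDPC
Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Density evolution for low-density parity-check (LDPC) codes on non-symmetric
memoryless channels rests on the perfect projection theorem of Wang, Kulkarni,
and Poor. The theorem says that for a random regular code of length $n$, with
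probability $1-\Oh(n^{-0.1})$, the restriction of a uniform codeword to a
supporting tree of fixed depth is uniform on the strings that satisfy the
checks of the tree. This paper gives a self-contained proof of about one page.
Deleting a column of a binary array bounds the probability that a sum of parity
checks takes a given value. A union bound then shows that every dual codeword
of small weight is a sum of few checks, and such a sum imposes nothing new on
the supporting tree because a finite tree has leaves. No weight enumerator,
rank estimate, or expansion property is used. The proof covers all regular
ensembles of positive design rate, a condition shown to be necessary, and
improves the error term to $\Oh(n^{-1})$, which is in general best possible.
\end{abstract}

\section{Introduction}
\IEEEPARstart{L}{ow-density} parity-check (LDPC) codes \cite{Gallager} can be
decoded efficiently by belief propagation (BP), and their performance at large
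block lengths is predicted by the density evolution (DE) of Richardson and
Urbanke \cite{RU01}. After a fixed number of iterations, a message depends only
on a bounded part of the code graph. This part is usually a tree, so the
density of the message obeys a recursion.

On a symmetric channel it is enough to analyze the all-zero codeword. Without
symmetry, one may either pass to a random coset of the code, as
Kav\v{c}i\'{c} {\it et al.}\ did in \cite{KMM}, or average over the codewords
of the linear code itself, as Wang, Kulkarni, and Poor did in \cite{WKP}. The
second approach requires that the checks outside the tree impose no further
constraint on the bits inside it. This property is called {\it perfect
projection}. The central result of \cite{WKP}, Theorem~2 there, states that it
holds with probability $1-\Oh(n^{-0.1})$ in the regular ensemble with variable
degree $d_v$ and check degree $d_c$.

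The argument in \cite{WKP} conditions on a tree of logarithmic depth, estimates
the rank of the remaining matrix through a weight enumerator, and follows
constraints through one or two levels of the tree according to the value of
$d_c$. Richardson and Urbanke \cite[Lemma~3.47]{MCT} later derived a
qualitative version from the convergence of the rate to the design rate, which
is in turn obtained by maximizing the exponent of the average weight enumerator
\cite{MMU}. Austin, Bowen, and Shriver \cite[Sec.~8]{ABS} proved a stronger
form of that lemma for a permutation ensemble with $3\le d_v<d_c$, using an
entropic mixing property of random codewords.

A related line of work studies dual codewords of small weight. Ben-Sasson,
Harsha, and Raskhodnikova \cite{BHR} showed, for suitable degrees, that sums of
many checks have large weight. Lucas and Krotov \cite[App.~A]{LK} use expansion
to reduce questions on such codewords to sums of boundedly many checks. The
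statement closest to our intermediate step is that of Zhu
\cite[Sec.~IV-A]{Zhu}: for simple graphs with $3\le d_v<d_c$ and
$W=\Oh(\log n)$, with probability $1-o(1)$, every dual codeword of weight at
most $W$ is a sum of at most $W$ checks. That statement is sharper than ours in
the number of checks and in the range of weights, but it gives no convergence
rate and excludes $d_v=2$.

In this paper we observe that a very crude statement of this kind is enough for
perfect projection, and that a single elementary inequality proves it for all
degrees and all sizes of the set of checks. Since the number of checks may be
any constant, all polynomial losses can be absorbed by enlarging that constant.
Consequently there is no exponent to maximize, no separate expansion estimate
for small sets, and no conditioning on the tree. The counting device behind the
inequality is not new. It is the information-set bound on weight distributions,
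found in Piret \cite{Piret} and used for random codes by Bazzi and Mitter
\cite{BM}, and its entropy form is a case of Han's inequality \cite{Han}. Our
contribution is the resulting proof, with the improved error term
$\Oh(n^{-1})$. None of the results above is assumed.

Section~\ref{sec:form} fixes the notation. The counting bound is derived in
Section~\ref{sec:count} and the perfect projection theorem in
Section~\ref{sec:main}; these two sections contain the whole proof.
Section~\ref{sec:further} gives two complements, on the validity of DE and on
the necessity of $d_v<d_c$, whose proofs occupy the appendices.
Section~\ref{sec:concl} summarizes the results.

\section{Formulations}\label{sec:form}

\subsection{Regular LDPC Code Ensembles}
Take $n$ variable nodes with $d_v\ge1$ sockets each and $m$ check nodes with
$d_c\ge3$ sockets each, where $N:=nd_v=md_c$. The ensemble
$\mathcal C^n(d_v,d_c)$ joins the two sets of sockets by a uniformly random
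bijection. Multiple edges are allowed, and a double edge counts as a cycle. The
entry $A_{j,i}$ of the $m\times n$ matrix $\bA$ over $\GF(2)$ is the parity of
the number of edges between check $j$ and variable $i$. The code is
$\bX:=\ker\bA$.

For a set $S$ of checks, let $\ba_S$ be the sum of the corresponding rows of
$\bA$. Its $i$-th entry is the parity of the number of edges between variable
$i$ and $S$. The vectors $\ba_S$ are exactly the {\it dual codewords}, i.e.,
the vectors orthogonal to $\bX$.

Except in Proposition~\ref{prop:nec} and its proof, we assume that the design
rate $1-m/n$ is positive, i.e., $d_v<d_c$. Since the degrees are integers, this
gives
\begin{equation}\label{eq:gap}
n-m\ge m/d_v .
\end{equation}
Asymptotic statements refer to $n\to\infty$ with all other parameters fixed.

\subsection{Supporting Trees \& Perfect Projection}
Let $(i_0,j_0)$ be an edge from a variable to a check, let $l\ge1$, and let
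$d(\cdot,\cdot)$ be the graph distance. As in \cite{WKP}, the supporting tree
$T=\mathcal N^{2l}_{(i_0,j_0)}$ is the subgraph induced by the nodes $v$ with
\[
d(v,i_0)=d(v,j_0)-1\le 2(l-1).
\]
Let $B_D$ be the subgraph induced by the nodes within distance $D$ of $i_0$. If
$B_{2l}$ is cycle-free, then $T$ is a tree of depth at most $2(l-1)$ rooted at
$i_0$, it contains all $d_c$ edges of each of its checks, and its number of
variables is
\begin{equation}\label{eq:t}
t=\sum_{k=0}^{l-1}\bigl((d_v-1)(d_c-1)\bigr)^k .
\end{equation}
The {\it tree code} $\bX_T$ consists of the assignments to the variables of $T$
that satisfy the checks of $T$.

\begin{definition}[Perfect Projection, \cite{WKP}]
The tree $T$ is perfectly projected if the restriction to $T$ of a uniformly
chosen $\bx\in\bX$ is uniformly distributed on $\bX_T$.
\end{definition}

\subsection{Binomial Estimates}
With $H_2$ the binary entropy function in bits, we use the standard bounds
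\begin{align}
\frac{2^{LH_2(p)}}{L+1}\le\binom{L}{pL}&\le 2^{LH_2(p)}
   &&(pL\text{ an integer}),\label{eq:bin}\\
\sum_{k\le pL}\binom Lk&\le 2^{LH_2(p)}&&(p\le 1/2).\label{eq:ball}
\end{align}
Both follow by considering $L$ independent Bernoulli$(p)$ bits. The weight $pL$
is the most likely of the $L+1$ weights, each word of that weight has
probability $2^{-LH_2(p)}$, and for $p\le1/2$ each word of weight at most $pL$
has at least this probability.

\section{Perfect Projection: A Counting Bound}\label{sec:count}

There are about $2^{mH_2(p)}$ sets of $pm$ checks. We show that each of them
has a prescribed sum with probability at most about $2^{-nH_2(p)}$, so that the
inequality $m<n$ is all that a union bound needs.

\begin{lemma}[Point Probabilities of a Sum of Checks]\label{lem:count}
For any fixed set $S$ of $pm$ checks and any fixed $\br\in\GF(2)^n$,
\[
\PP(\ba_S=\br)\le d_v(N+1)\,2^{-nH_2(p)} .
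\]
\end{lemma}

\begin{IEEEproof}
Form the $n\times d_v$ binary array whose $(i,k)$ entry is $1$ when the $k$-th
socket of variable $i$ is joined to a check in $S$. This array is uniform among
the $\binom{N}{pN}$ arrays with $pN$ ones, and $\ba_S$ is its vector of row
parities.

We count the arrays with $pN$ ones and prescribed row parities. Complementing
all entries replaces $p$ by $1-p$ and one prescription by another, so we may
assume $p\le1/2$. Delete a column with the most ones. It has at least $pn$
ones, so the remaining $N-n$ entries contain at most $p(N-n)$ ones. These
entries and the position of the deleted column determine the array, because the
row parities restore that column. By \eqref{eq:ball}, there are at most
$d_v2^{(N-n)H_2(p)}$ such arrays. Now divide by $\binom N{pN}$ and apply
\eqref{eq:bin}.
\end{IEEEproof}

\begin{proposition}[Dual Codewords of Small Weight]\label{prop:light}
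Fix a positive integer $t$ and put $K:=(t+3)d_v$. With probability
$1-\Oh(n^{-1})$, every dual codeword of weight at most $t$ equals $\ba_S$ for
some $S$ with $|S|<K$.
\end{proposition}

\begin{IEEEproof}
For $K\le s\le m-K$ we have $H_2(s/m)\ge H_2(K/m)\ge\frac Km\log_2\frac mK$.
Hence, by \eqref{eq:bin} and \eqref{eq:gap},
\[
\binom ms 2^{-nH_2(s/m)}\le 2^{-(n-m)H_2(s/m)}\le\Bigl(\frac Km\Bigr)^{t+3}.
\]
There are at most $m$ such values of $s$ and at most $(n+1)^t$ vectors of
weight at most $t$. By Lemma~\ref{lem:count}, the probability that $\ba_S$ has
weight at most $t$ for some $S$ with $K\le|S|\le m-K$ is therefore at most
\[
m\,(n+1)^t\,d_v(N+1)\,(K/m)^{t+3}=\Oh(n^{-1}).
\]

It remains to consider an $\ba_S$ of weight at most $t$ with $|S^c|<K$. Every
entry of $\ba_S+\ba_{S^c}$ equals $d_v$ modulo $2$, while this vector has
weight at most $t+Kd_c$. For $n>t+Kd_c$ it must be zero, and so
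$\ba_S=\ba_{S^c}$.
\end{IEEEproof}

\section{Perfect Projection: Fundamental Theorems}\label{sec:main}

The only other probabilistic fact needed is the familiar one that bounded
neighborhoods are trees. We include its proof for completeness.

\begin{theorem}[Cycle-Free Neighborhoods, \cite{RU01}]\label{thm:tree}
For fixed $i_0$ and $D$, the graph $B_D$ is cycle-free with probability
$1-\Oh(n^{-1})$.
\end{theorem}

\begin{IEEEproof}
Reveal the edges at the nodes of $B_D$ one at a time, in breadth-first order
from $i_0$. The nodes reached have at most $b$ sockets in all, where $b$ does
not depend on $n$. A step closes a cycle only if it leads to a node already
reached, which has conditional probability at most $b/(N-b)$. There are at most
$b$ steps.
\end{IEEEproof}

\begin{theorem}[Convergence to Perfect Projection]\label{thm:main}
Let $d_v<d_c$, and fix $l$ and $i_0$. With probability $1-\Oh(n^{-1})$ over
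$\mathcal C^n(d_v,d_c)$, for every check $j_0$ adjacent to $i_0$, the
supporting tree $\mathcal N^{2l}_{(i_0,j_0)}$ is cycle-free and perfectly
projected.
\end{theorem}

\begin{IEEEproof}
Take $t$ as in \eqref{eq:t} and $K=(t+3)d_v$. With probability
$1-\Oh(n^{-1})$, the conclusion of Proposition~\ref{prop:light} holds and
$B_{2l+2K}$ is cycle-free. Fix such a graph and let
$T=\mathcal N^{2l}_{(i_0,j_0)}$.

The restriction map $\bX\to\bX_T$ is linear, so it sends the uniform
distribution to the uniform distribution on its image. Suppose that it is not
onto. Then some linear form in the variables of $T$ vanishes on the image but
not on $\bX_T$. This form is a dual codeword supported on $T$, so it equals
$\ba_S$ with $|S|<K$. The rows belonging to checks of $T$ are supported on $T$
and vanish on $\bX_T$. After removing these checks from $S$, we thus have a set
$S$ of fewer than $K$ checks, all outside $T$, such that $\ba_S$ is nonzero and
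supported on $T$.

Add to $T$ all edges at the checks in $S$, with their endpoints, and let $F$ be
the connected component containing $T$. A shortest path in $F$ from $T$ to a
node uses only added edges, at most two for each check in $S$. Hence $F$ lies
in $B_{2l+2K}$ and is a tree. Since $\ba_S$ is nonzero at a variable of $T$,
some check in $S$ is adjacent to $T$, and so $F$ has nodes outside $T$. One
that is farthest from $T$ in $F$ is a leaf of $F$. This leaf is not a check,
because the checks in $S$ have kept all $d_c$ of their edges. It is therefore a
variable outside $T$ with exactly one edge to $S$. But then $\ba_S$ equals $1$
at a variable outside $T$, a contradiction.
\end{IEEEproof}

{\it Remark 1:} One may also fix the label $j_0$ in advance and condition on
$(i_0,j_0)$ being an edge. The exceptional event $E$ of Theorem~\ref{thm:main}
is invariant under relabeling the checks, and $i_0$ has between $1$ and $d_v$
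neighbors. The conditional probability of $E$ is thus at most
$(d_v\PP(E)/m)/(1/m)=\Oh(n^{-1})$.

{\it Remark 2:} The order $n^{-1}$ is attained by $\mathcal C^n(2,3)$. With
probability $(1+o(1))/(2n)$, the tree $T$ is cycle-free and the two other
sockets of $j_0$ are joined to a single variable. Check $j_0$ then forces
$x_{i_0}=0$, which the tree code does not.

{\it Remark 3:} Although no rank estimate was needed, Lemma~\ref{lem:count}
gives one at once:
\[
\EE\bigl\{2^{m-\operatorname{Rank}\bA}\bigr\}
=\sum_S\PP(\ba_S=\mathbf 0)\le d_v(N+1)(m+1).
\]
In particular, the rate converges to the design rate, which is the fact that
\cite{MCT} takes from the weight enumerator.\footnote{The rank estimate in
Appendix~II of the arXiv version of \cite{WKP} takes
$f_n(i,1)=2^{N(1-H_2(i/n))}$ to be largest at $i=n/2$, where it is in fact
smallest. The present proof does not depend on that step.}

\section{Further Implications and Scope}\label{sec:further}

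\subsection{Validity of Codeword-Averaged Density Evolution}
Send a uniformly chosen codeword over a binary-input memoryless channel, and
let $Z$ be the number of edges whose variable-to-check BP message in iteration
$l$ has the wrong sign. Let $p_e^{(l)}$ be the probability of a wrong message
at the root of the cycle-free supporting tree when a uniform element of the
tree code is sent. This is the quantity computed by the recursion of
\cite{WKP}. Since the message on an edge is determined by the channel outputs
on its supporting tree, Theorem~\ref{thm:main} gives
\[
\EE\{Z/N\}=p_e^{(l)}+\Oh(n^{-1}).
\]
The entropy form of the counting bound also yields the accompanying
concentration statement, Theorem~4 of \cite{WKP}.

\begin{theorem}[Concentration Around the DE Prediction]\label{thm:de}
Let $d_v<d_c$. There is a $\beta>0$, depending only on $d_v$, $d_c$, and $l$,
such that for every $\epsilon>0$ and all sufficiently large $n$,
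\[
\PP\bigl(|Z/N-p_e^{(l)}|>\epsilon\bigr)\le e^{-\beta\epsilon^2n}.
\]
The probability is over the graph, the codeword, and the channel.
\end{theorem}

Some care is needed because the codeword depends on the graph, and exchanging
the ends of two edges may invalidate it. The proof in Appendix~\ref{app:de}
exchanges only edges that carry the same bit.

\subsection{Necessity of a Positive Design Rate}
The hypothesis $d_v<d_c$ is left implicit in \cite{WKP}. The next statement,
proved in Appendix~\ref{app:nec}, shows that Theorem~\ref{thm:main} covers
every pair of degrees for which the assertion of \cite{WKP} is true.

\begin{proposition}[Failure at Non-Positive Design Rate]\label{prop:nec}
If $d_v\ge d_c\ge3$ and $l$ is a sufficiently large constant, then with
probability at least $1/2-o(1)$ the supporting tree is cycle-free but not
perfectly projected.
\end{proposition}

\section{Conclusions}\label{sec:concl}
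We have derived the convergence to perfect projection from two elementary
facts. A column of a binary array can be recovered from the other columns and
the row parities, which rules out sums of many checks having small weight. A
tree that properly contains the supporting tree has a leaf outside it, which
rules out new constraints from sums of few checks. The argument applies to
every regular ensemble of positive design rate and gives the error term
$\Oh(n^{-1})$.

\appendices

\section{Proof of Theorem~\ref{thm:de}}\label{app:de}
We choose the codeword before the graph, as in the planting method of
\cite{AC}, and then use the exposure martingale of \cite{RU01}. Below, $c$ and
$C$ denote positive constants depending only on $d_v$, $d_c$, and $l$.

Let $\mathcal W$ be the set of even-weight words of length $d_c$, and let $u$
be the uniform distribution on $\mathcal W$. Let $q$ be any distribution on
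$\mathcal W$, with coordinate means $p_1,\dots,p_{d_c}$ whose average is $p$.
Each coordinate is determined by the others, so $H(q)\le\sum_{k\ne k_0}H_2(p_k)$
for every $k_0$. Averaging over $k_0$ and using concavity gives
\begin{equation}\label{eq:han}
H(q)\le(d_c-1)H_2(p).
\end{equation}

Call $(\bx,\bz)\in\{0,1\}^n\times\mathcal W^m$ {\it admissible} if $\bx$ and
$\bz$ have the same fraction $p$ of ones. A graph {\it carries} $\bx$ to $\bz$
if copying the bits of $\bx$ along the edges produces $\bz$ on the check
sockets. For an admissible pair this has probability $1/\binom N{pN}$, and
$\bx$ is a codeword exactly when it is carried to some $\bz\in\mathcal W^m$.
Under $\PP_{\bx,\bz}$, let the graph be uniform among those carrying $\bx$ to
$\bz$, and let $\bx$ be transmitted. Since $|\bX|\ge2^{n-m}$ for every graph,
any event $E$ satisfies
\begin{equation}\label{eq:plant}
\PP(E)\le\sum_{(\bx,\bz)\text{ admissible}}
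\frac{2^{m-n}}{\binom N{pN}}\,\PP_{\bx,\bz}(E).
\end{equation}

{\it The coefficients.} Let $q$ be the empirical distribution of the $m$ words
of $\bz$, and let $\Delta:=d_c-1-H(q)$ be its relative entropy with respect to
$u$. At most $2^{nH_2(p)+mH(q)}$ admissible pairs have a given $q$. By
\eqref{eq:bin} and \eqref{eq:han}, their coefficients in \eqref{eq:plant} sum
to at most $N+1$ times
\[
2^{(N-n)(1-H_2(p))-m\Delta}\le 2^{-(n-m)\Delta/(d_c-1)} .
\]
There are $n^{\Oh(1)}$ possible $q$, and Pinsker's inequality gives
$\Delta\ge\|q-u\|_1^2/(2\ln2)$. So all the coefficients sum to at most
$n^{\Oh(1)}$, and those with $\|q-u\|_1>\delta$ sum to at most
$n^{\Oh(1)}e^{-c\delta^2n}$.

{\it The conditional mean.} Suppose $\|q-u\|_1\le\delta\le1/4$, so that
$|p-1/2|\le\delta$. Under $\PP_{\bx,\bz}$ the graph consists of two independent
uniform bijections, one for the sockets of each bit value. Pick a uniform
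variable socket, and reveal the supporting tree of its edge from the root down.
Each bit value occupies at least $N/4$ sockets on either side. Up to an event
of probability $\Oh(n^{-1})$, we may therefore draw the partners with
replacement, and no node is reached twice.

The root bit is $1$ with probability $p$. A check socket leads to a variable
with the same bit. A variable socket with bit $a$ leads to position $k$ of a
check with word $e$ with probability proportional to $q(e)1_{\{e_k=a\}}$. This
law is within total variation distance $\Oh(\delta)$ of the law for $q=u$,
under which the other $d_c-1$ bits are uniform subject to having parity $a$.
For $q=u$ the procedure generates a uniform element of the tree code. As the
number of steps is bounded, there is a $C\ge1$ with
\begin{equation}\label{eq:mean}
\bigl|\EE_{\bx,\bz}\{Z/N\}-p_e^{(l)}\bigr|\le C(\delta+n^{-1}).
\end{equation}

{\it The conditional fluctuations.} Exchanging the check ends of two edges with
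the same bit, or altering one channel output, changes only a bounded number of
the messages counted by $Z$. Reveal the $N$ edges and then the $n$ outputs one
at a time. The completions following two possible choices of an edge correspond
bijectively through one such exchange, so the Doob martingale of $Z$ has
bounded increments. The Azuma--Hoeffding inequality gives
\begin{equation}\label{eq:azuma}
\PP_{\bx,\bz}\bigl(|Z-\EE_{\bx,\bz}\{Z\}|>\epsilon N/2\bigr)
\le2e^{-c\epsilon^2n}.
\end{equation}

We may assume $\epsilon\le1$. Take $\delta=\epsilon/(4C)$ and
$n\ge4C/\epsilon$, so that the right side of \eqref{eq:mean} is at most
$\epsilon/2$. In \eqref{eq:plant}, use \eqref{eq:azuma} for the pairs with
$\|q-u\|_1\le\delta$ and the bound $1$ for the others. The probability in the
theorem is then at most $n^{\Oh(1)}e^{-2\beta\epsilon^2n}$ for a suitable
$\beta>0$, and the polynomial factor is absorbed for large $n$.
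\hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:nec}}\label{app:nec}
Here $m\ge n$, and $C$ denotes constants depending only on the degrees. It
suffices to show $\EE|\bX|\le C$. Indeed, $|\bX|\le2C$ then has probability at
least $1/2$, while the tree code has more than $2C$ elements for large $l$, and
Theorem~\ref{thm:tree} holds for all degrees.

We have $\EE|\bX|=\sum_w\binom nw\pi_w$, where $\pi_w$ is the fraction of the
$m\times d_c$ arrays with $wd_v$ ones in which every row is even. Write
$p=w/n$ and $\theta=1-2p$. Fix a small $\eta<\min(1/8,1/d_c)$ and consider
three ranges.

1) Let $0<p\le\eta$. An array with even rows has at most $wd_v/2$ nonzero rows,
so there are at most $(Cn/w)^{wd_v/2}$ of them. Since
$\binom N{wd_v}\ge(n/w)^{wd_v}$ and $d_v\ge3$, for small $\eta$ we get
\[
\binom nw\pi_w\le\Bigl(\frac{en}w\Bigr)^w\Bigl(\frac{Cw}n\Bigr)^{3w/2}
\le2^{-w}.
\]
The term $w=0$ equals $1$. For $p\ge1-\eta$, we have $\pi_w=\pi_{n-w}$ if $d_c$
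is even and $\pi_w=0$ if $d_c$ is odd.

2) Let $p$ be at distance at least $\eta$ from $\{0,1/2,1\}$. Equality in
\eqref{eq:han} would make any $d_c-1$ coordinates independent Bernoulli$(p)$
bits. The parity constraint would then give $\theta=\theta^{d_c-1}$, which is
false. By compactness, \eqref{eq:han} holds in this range with a fixed gap
$\gamma>0$. Counting arrays by the empirical distribution of their rows gives
\[
\binom nw\pi_w\le n^{\Oh(1)}2^{(n-m)H_2(p)-\gamma m}
\le n^{\Oh(1)}2^{-\gamma m}.
\]

3) Let $|p-1/2|<\eta$. Fill the array with independent Bernoulli$(p)$ bits. Its
weight is $pN$ with probability $\Theta(n^{-1/2})$, and its rows are all even
with probability
\[
\bigl((1+\theta^{d_c})/2\bigr)^m\le2^{-n}e^{n|\theta|^3}.
\]
Given the latter event, the weight is a sum of $m$ independent variables whose
point probabilities are bounded away from $1$. By the Kolmogorov--Rogozin
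inequality \cite{Rogozin}, every point probability of such a sum is
$\Oh(m^{-1/2})$. Bayes' rule gives $\pi_w=\Oh(2^{-n}e^{n|\theta|^3})$. Since
$\binom nw=\Oh(n^{-1/2}2^ne^{-n\theta^2/2})$ and $|\theta|\le1/4$,
\[
\binom nw\pi_w=\Oh\bigl(n^{-1/2}e^{-n\theta^2/4}\bigr).
\]

Each of the three ranges contributes $\Oh(1)$ to the sum over $w$.
\hfill\IEEEQED

\end{document}
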